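\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Asl}{\mathrm{Asl}_\alpha}
\title[A universal arcsine law for Bouchaud walks]{A universal arcsine law for Bouchaud walks and the law of the F.I.N. diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an arcsine law for trap models that holds regardless of recurrence, drift or time scale. Assume only that the walk without traps spreads out. Then the fractions of time spent at the different sites converge to the Poisson--Dirichlet law, and the fraction spent at the current site converges to the generalized arcsine law. The same holds for the Metropolis dynamics on arbitrary large graphs of bounded degree. For transitive walks we give a necessary and sufficient condition for the classical arcsine law of aging. In dimension one we compute the annealed law of the F.I.N. diffusion, with or without drift, from the spectrum of a planar anharmonic oscillator. This gives the exact tail of the diffusion front and a closed formula for a localization probability.
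\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In the \textit{Bouchaud trap model} (B.T.M.) every vertex $x$ of a graph carries a depth $\tau_x$. The depths are i.i.d., with tails of index $\alpha\in(0,1)$. A particle $X$ follows a random walk on the graph, and each of its stays at $x$ is lengthened by the factor $\tau_x$. Bouchaud \cite{B} proposed the model as an explanation of aging in glasses. Aging is usually measured by the two-point function $\PP[X(\theta t)=X(t)]$, $0<\theta<1$.

On many graphs this function converges to the distribution function $\Asl(\theta)$ of the generalized arcsine law. This happens on $\mathbb Z^d$ for $d\ge2$ \cite{BCM,BC07}, and on tori and hypercubes at suitable time scales \cite{BC08}. Ben Arous and \v Cern\'y \cite{BC08} put the arcsine law forward as a universal scheme and gave sufficient potential-theoretic conditions for it. Fontes and Mathieu \cite{FM} proved aging for walks on $\mathbb Z^d$ whose return time has a slowly varying tail. For the Metropolis dynamics, where the embedded walk depends on the traps, aging on the hypercube was studied in \cite{CW,G}.

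The arcsine scheme requires the clock of the walk to look like a stable subordinator. This fails on a finite graph once equilibrium is reached. It also fails on $\mathbb Z$, where the walk keeps returning to the same traps and converges to the \textit{Fontes--Isopi--Newman} (F.I.N.) diffusion \cite{FIN}. Cabezas \cite{C10} and, independently, Gantert, M\"orters and Wachtel \cite{GMW} connected the transient and recurrent behaviors by adding a drift $t^{-a}$. They found a transition at $a=\alpha/(1+\alpha)$, where a drifted F.I.N. diffusion appears.

Few quantitative facts are known about these diffusions. Bertin and Bouchaud \cite{BB} predicted a tail of order $\exp(-b|x|^{1+\alpha})$ for the diffusion front. Bounds of this form, with different constants, were proved by \v Cern\'y \cite{Ce} and Cabezas \cite{C15}. The front itself has been studied by simulation and by expansions in $\alpha$ \cite{BB,Mo,BuBa}.

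Three questions arise. Is there a law common to all these regimes? Where exactly does the classical arcsine law stop holding? And what is the law of the one-dimensional limits that replace it? We answer them as follows.

\begin{itemize}
\item \textbf{The universal law.} The total fraction of $[0,t]$ spent at the site $X(t)$ always obeys the arcsine law, and the fractions spent at all the sites are always Poisson--Dirichlet. In particular the integral of the two-point function always tends to $1-\alpha$.
\item \textbf{The arcsine regime.} For transitive walks, the two-point function converges to $\Asl$ if and only if the truncated Green function varies slowly at one explicit scale.
\item \textbf{The F.I.N. regime.} At an exponential time the drifted F.I.N. diffusion is an explicit mixture of two-sided exponential laws. Without drift, its absolute value at a fixed time is an inverse stable subordinator of index $\alpha/(1+\alpha)$ divided by a random eigenvalue.
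\end{itemize}

We comment on the proofs and on the ideas they borrow. The first result uses no limit theorem for the clock, which in general has no limit. We parametrize the walk by the sum of the $\alpha$-th powers of its local times and integrate out the depth of the current trap. Burov and Barkai \cite{BuBa} used this sum to represent the position of the particle. For a walk that never returns, our statement reduces to a theorem of Pitman and Yor \cite{PY}. The observation that the Metropolis jump chain ignores the depth of an isolated deep trap was used in \cite{CW}. The last result rests on the Ray--Knight theorems. They were applied to the F.I.N. diffusion in \cite{C15}, and combined with a spectral expansion for the Edwards model in \cite{HHK}. On-diagonal formulas for disordered chains go back to the work reviewed in \cite{ABSO}.

Section \ref{results} contains the definitions and statements. The three results are proved in Sections \ref{universal}, \ref{arcsine} and \ref{fin}.

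\section{\textbf{Notations and Main Results}}\label{results}

Let $\mathcal V$ be a finite or countable set and let $q$ be a stochastic matrix on $\mathcal V$ with zero diagonal. The \textit{free walk} jumps from $x$ to $y$ at rate $q(x,y)$, and $p_u(x,y)$ is its transition function. The depths $(\tau_x)$ are i.i.d. with
\begin{equation}\label{pareto}
\PP[\tau_x>v]=v^{-\alpha},\qquad v\ge1 .
\end{equation}
This is Bouchaud's choice of exponential energies $\log\tau_x$. The walk $X$ starts at a fixed vertex and jumps from $x$ to $y$ at rate $q(x,y)c_{xy}/\tau_x$, where
$$c_{xy}=1\quad\text{(B.T.M.)},\qquad c_{xy}=\min(\tau_x,\tau_y)\quad\text{(Metropolis)}.$$
We write $\PP_\tau$ for the quenched law and $\PP$ for the annealed law. All our limit theorems are annealed.

The set $\mathcal V$, the matrix $q$, the starting point and the observation time $t$ may all depend on an index $n\to\infty$, which we often omit. We assume that the free walk spreads out:
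\begin{equation}\tag{H}
\omega_n:=\sup_{x}\frac1t\int_0^\infty e^{-u/t}p_u(x,x)\,du\longrightarrow0 .
\end{equation}
This forces $t\to\infty$. For the Metropolis dynamics, and only there, we also assume that
\begin{equation}\tag{M}
q\text{ is reversible and its nonzero entries are at least some }\kappa>0\text{ independent of }n.
\end{equation}

Condition (H) holds for every sequence $t\to\infty$ in the following cases.
\begin{itemize}
\item Walks on $\mathbb Z$ with any drifts $\epsilon_n$, since $p_u(0,0)=e^{-u}I_0(u\sqrt{1-\epsilon_n^2})\le e^{-u}I_0(u)$.
\item Simple random walks on graphs with minimal degree $d_n\to\infty$, since $p_u(x,x)\le e^{-u}+1/d_n$.
\item Simple random walks on connected graphs with degrees at most $\Delta$, which are infinite or have size tending to infinity. Thomson's principle, for a unit flow spread evenly over a connected set of $k$ vertices, gives $\omega_n\le\Delta(k/t+1/k)$. Here (M) holds too.
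\end{itemize}

Define
$$\Lambda(x):=\frac1t\int_0^t\one_{\{X(r)=x\}}dr,\qquad P_n:=\Lambda(X(t)),\qquad R_n(\theta):=\PP[X(\theta t)=X(t)].$$
Let $\Pi^{(n)}\in\ell^1$ be the decreasing rearrangement of $(\Lambda(x))_{x\ne X(t)}$.

Let $\sigma$ be the driftless subordinator with L\'evy measure $\alpha v^{-1-\alpha}dv$. Let $\Xi(s)$ be the decreasing sequence of its jumps during $[0,s)$, and put $\mathfrak s:=\inf\{s:\sigma(s)>1\}$. The variable $\sigma(\mathfrak s-)$ has distribution function
$$\Asl(\theta):=\frac{\sin\pi\alpha}{\pi}\int_0^\theta z^{\alpha-1}(1-z)^{-\alpha}dz .$$
The Poisson--Dirichlet law $\mathrm{PD}(\alpha)$ is the law of $\Xi(1)/\sigma(1)$. Pitman and Yor \cite{PY} showed that inserting $1-\sigma(\mathfrak s-)$ into $\Xi(\mathfrak s)$ gives a $\mathrm{PD}(\alpha)$ sequence, from which the inserted term is a size-biased pick.

\begin{teo}\label{main}
Let $X$ be the B.T.M. under {\rm(H)}, or the Metropolis dynamics under {\rm(H)} and {\rm(M)}. Then $(P_n,\Pi^{(n)})$ converges in distribution in $[0,1]\times\ell^1$ to $(1-\sigma(\mathfrak s-),\Xi(\mathfrak s))$. In particular:
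\begin{itemize}
\item[(i)] $\PP[1-P_n\le\theta]\to\Asl(\theta)$ for all $\theta\in[0,1]$.
\item[(ii)] The decreasing rearrangement of $(\Lambda(x))_{x\in\mathcal V}$ converges to $\mathrm{PD}(\alpha)$, and $P_n$ converges jointly to a size-biased pick from it.
\item[(iii)] For all $\theta\in[0,1]$,
$$\lim_{n\to\infty}\int_0^1R_n(z)\,dz=1-\alpha,\qquad \limsup_{n\to\infty}\int_\theta^1R_n(z)\,dz\le\int_\theta^1\Asl(z)\,dz .$$
\end{itemize}
\end{teo}

No quenched statement can hold in this generality, because far beyond the equilibration time of a finite graph the fractions $\Lambda(x)$ are determined by the environment.

For the second result, call the free walk \textit{transitive} if $p_u(x,x)$ does not depend on $x$. Every random walk on a group is transitive. Put $G(u):=\int_0^up_r(x,x)dr$, and let $u_n$ be any solution of
\begin{equation}\label{scale}
u_n\,G(u_n)^{\alpha-1}=t^\alpha .
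\end{equation}
A solution exists, since $uG(u)^{\alpha-1}$ is continuous, tends to $0$ at $0$ and is at least $u^\alpha$.

\begin{teo}\label{criterion}
Let $X$ be the B.T.M. of a transitive walk satisfying {\rm(H)}. Then $R_n\to\Asl$ in $L^1[0,1]$ if and only if
\begin{equation}\label{slow}
G(Ku_n)/G(u_n)\longrightarrow1\qquad\text{for every }K>0 .
\end{equation}
\end{teo}

On $\mathbb Z$ with drift $\epsilon_n\ge0$ we have $G(u)\asymp\min(\sqrt u,1/\epsilon_n)$ for $u\ge1$. Condition \eqref{slow} then says that $\epsilon_n^2u_n\to\infty$, that is, $\epsilon_nt^{\alpha/(1+\alpha)}\to\infty$. This is the threshold of \cite{C10,GMW}.

We turn to the limits at and below that threshold. Let $B$ be a standard Brownian motion and let $C(u):=B(u)+\mu u$, with occupation density $\ell_u(x)$. Let $\rho=\sum v_i\delta_{x_i}$, where $(x_i,v_i)$ is an independent Poisson process of intensity $\alpha v^{-1-\alpha}dx\,dv$. Put
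$$A(u):=\int\ell_u\,d\rho,\qquad Z^\mu(t):=C(A^{-1}(t)).$$
Then $Z:=Z^0$ is the F.I.N. diffusion and $Z^1$ is the drifted F.I.N. diffusion of \cite{C10}. For the symmetric B.T.M. on $\mathbb Z$, $R_n(\theta)$ converges to $\PP[Z(\theta)=Z(1)]$ \cite{FIN}. Theorem \ref{main} therefore gives
$$\int_0^1\PP[Z(\theta)=Z(1)]\,d\theta=1-\alpha .$$

Fix $\lambda>0$ and set
$$\Psi(b):=\Gamma(1-\alpha)(\lambda b)^\alpha,\qquad W(b):=\Psi(b)+\tfrac12\mu^2b,\qquad H:=-\tfrac12\Delta+W(|z|^2).$$
The operator $H$ acts on the radial functions in $L^2(\mathbb R^2,dz/\pi)$, which we identify with $L^2(\mathbb R_+,db)$ through $b=|z|^2$. It has eigenvalues $E_0<E_1\le\dots$ and an orthonormal basis of eigenfunctions $\psi_j$. Let $\varphi$ be the bounded solution of
\begin{equation}\label{ode}
2b\varphi''=W\varphi\ \text{ on }(0,\infty),\qquad\varphi(0)=1,
\end{equation}
and put $\mathsf p_j:=E_j\langle\varphi,\psi_j\rangle^2$. Finally let $\nu:=1/(1+\alpha)$ and $\gamma:=\alpha/(1+\alpha)$, and let $V_\gamma$ be the subordinator with $\EE[e^{-\lambda V_\gamma(s)}]=e^{-s\lambda^\gamma}$.

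\begin{teo}\label{exact}
Let $T,T'$ be independent exponential times of rate $\lambda$, independent of everything else.
\begin{itemize}
\item[(i)] We have $E_0>|\mu|$, $\mathsf p_0>0$ and $\sum_j\mathsf p_j=1$. The variable $Z^\mu(T)$ has density
$$\sum_{j\ge0}\mathsf p_j\,\frac{E_j^2-\mu^2}{2E_j}\,e^{\mu x-E_j|x|}.$$
In particular $\EE[Z^\mu(T)]=2\mu\sum_j\mathsf p_j/(E_j^2-\mu^2)$.
\item[(ii)] Take $\mu=0$ and $\lambda=1$ in the definition of $E_j$ and $\mathsf p_j$. Let $\mathbf j$ have law $(\mathsf p_j)$ and be independent of $V_\gamma$. For each $t>0$,
$$|Z(t)|\stackrel{d}{=}V_\gamma^{-1}(t)/E_{\mathbf j}.$$
As $|x|\to\infty$, the density of $Z(1)$ is asymptotic to
$$\frac{\mathsf p_0E_0}{2}\sqrt{\frac{1+\alpha}{2\pi}}\;(\gamma E_0|x|)^{(\alpha-1)/2}\exp\Big(-\frac{(\gamma E_0|x|)^{1+\alpha}}{\alpha}\Big).$$
\item[(iii)] Let $Z,Z'$ be F.I.N. diffusions in the same environment $\rho$, independent given $\rho$. Then
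$$\PP[Z(T)=Z'(T')]=\alpha\left(\frac{2\,\Gamma(1-\nu)\,\Gamma(2\nu)^2\,\Gamma(3\nu)}{\Gamma(\nu)^2\,\Gamma(4\nu)}-1\right)<1-\alpha .$$
\end{itemize}
\end{teo}

The probability in (iii) is the analogue, at exponential times, of the dynamical participation ratio of \cite{BB}. There the ratio was found numerically to differ from its equilibrium value $1-\alpha$. Our expression tends to $2/3$ as $\alpha\to0$, in agreement with \cite{BB,Mo}.

The following heuristics are not used in the proofs. Multiplying a depth by a local time $\ell$ preserves the index of its tail and multiplies the tail by $\ell^\alpha$. So the large occupation times form a stable Poisson process with intensity proportional to $\sum_x\ell(x)^\alpha$. The geometry enters only through this number, which is used up in fixing the total time. What the geometry does decide is whether the visits to a trap come in one block, and this is what \eqref{slow} detects. In Theorem \ref{exact} the transition of \cite{C10,GMW} appears as a competition between the two terms of $W$. For large $\mu$ the harmonic term dominates and $E_0-\mu\approx\Gamma(1-\alpha)\Gamma(1+\alpha)(\lambda/\mu)^\alpha$. This is the Laplace exponent found in \cite{GMW} for slowly vanishing drift.

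\section{\textbf{The Universal Law}}\label{universal}

\subsection{The embedded walk}
We write both dynamics as a walk $Y$ whose stays at $x$ are lengthened by a factor $\xi_x\ge1$. For the B.T.M., let $Y$ be the free walk, $\xi:=\tau$ and $\mathcal M:=\mathcal V$.

For the Metropolis dynamics, write $x\sim y$ if $q(x,y)>0$, and put
$$\mathcal M:=\{x:\tau_x>\max_{y\sim x}\tau_y\},\qquad \bar\tau_x:=\min\big(\tau_x,\max_{y\sim x}\tau_y\big),\qquad \xi_x:=\tau_x/\bar\tau_x .$$
Let $Y$ be the Metropolis dynamics in the environment $\bar\tau$. For $x\sim y$ we have $\min(\bar\tau_x,\bar\tau_y)=\min(\tau_x,\tau_y)$, so slowing $Y$ by $\xi$ produces $X$. Let $F$ be a finite set and condition on the depths outside $F$ and on the event $F\subset\mathcal M$. Then $(\mathcal M,\bar\tau)$ is determined. By \eqref{pareto}, the variables $(\xi_x)_{x\in F}$ are i.i.d. with law \eqref{pareto}.

Thus, in both cases, given $\mathcal G:=\sigma(Y,\mathcal M)$ the variables $(\xi_x)_{x\in\mathcal M}$ are i.i.d. with law \eqref{pareto}, and $\xi_x=1$ outside $\mathcal M$.

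In this section and the next, $\ell_u(x)$ is the time spent by $Y$ at $x$ during $[0,u]$. Define
$$h_u(x):=\frac{\ell_u(x)}t,\qquad S_u:=\sum_{x\in\mathcal M}h_u(x)^\alpha,\qquad u(s):=\inf\{u:S_u>s\}.$$
Let $U$ be the solution of $\sum_xh_U(x)\xi_x=1$. Then $X(t)=Y_U$ and $\Lambda(x)=h_U(x)\xi_x$. Let $\Pi_u$ be the decreasing rearrangement of $(h_u(y)\xi_y)_{y\ne Y_u}$, and let $|\Pi_u|$ be its sum. Thus
$$\Pi^{(n)}=\Pi_U,\qquad P_n=1-|\Pi_U| .$$
The hypotheses (H) and (M) are used only in the following lemma, which is proved in Subsection \ref{time}.

\begin{lem}\label{slowdown}
$U/t\to0$ in probability.
\end{lem}

\subsection{The environment}
The first lemma concerns the traps other than the current one.

\begin{lem}\label{poisson}
Consider a sequence of finite families of deterministic weights $h_y\ge0$, with $\mathcal M$ deterministic and $\xi$ as above. Suppose that $\sum_yh_y\to0$ and $\sum_{y\in\mathcal M}h_y^\alpha\to s<\infty$. Then the decreasing rearrangement of $(h_y\xi_y)$ converges in distribution in $\ell^1$ to $\Xi(s)$. Consequently, for every $s$ there are $\varepsilon_0,c>0$ such that
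\begin{equation}\label{small}
\sum_yh_y\le\varepsilon_0\ \text{ and }\ \sum_{y\in\mathcal M}h_y^\alpha\le s\quad\Longrightarrow\quad\PP\Big[\sum_yh_y\xi_y<\tfrac14\Big]\ge c .
\end{equation}
\end{lem}

\begin{proof}
For $z>\max_yh_y$ we have $\PP[h_y\xi_y>z]=h_y^\alpha z^{-\alpha}\one_{\{y\in\mathcal M\}}$. By the Poisson limit theorem for null arrays, the points $h_y\xi_y$ converge on $(0,\infty]$ to a Poisson process of intensity $s\alpha z^{-1-\alpha}dz$. The points below $z$ have expected sum at most
$$\sum_yh_y+\frac{\alpha}{1-\alpha}z^{1-\alpha}\sum_{y\in\mathcal M}h_y^\alpha,$$
which gives convergence in $\ell^1$. Since $\PP[\sigma(s)<1/4]>0$, \eqref{small} follows by taking subsequences.
\end{proof}

The second lemma is an exact formula that removes the current trap. Call a measurable process $F_u\ge0$ \textit{admissible} if $F_u$ is a function of $u$, $Y$, $\mathcal M$ and $(\xi_y)_{y\ne Y_u}$. Put
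$$D_u:=(1-|\Pi_u|)^{-\alpha}\one_{\{|\Pi_u|<1-h_u(Y_u)\}},\qquad D_\infty:=0 .$$

\begin{lem}\label{formula}
For every admissible $F$,
$$\EE[F_U;\,Y_U\in\mathcal M]=\EE\int_0^\infty F_uD_u\,dS_u=\EE\int_0^\infty F_{u(s)}D_{u(s)}\,ds .$$
\end{lem}

\begin{proof}
Almost surely $X$ does not jump at time $t$, so $U$ is not a jump time of $Y$. Condition on $\mathcal G$ and fix a holding interval of $Y$ at a site $x\in\mathcal M$. Condition also on $(\xi_y)_{y\ne x}$. On this interval $|\Pi_u|$ equals a constant $r$.

If $r\ge1$, then $U$ is not in the interior of the interval. If $r<1$, then for $u$ in the interval the event $\{U\le u\}=\{h_u(x)\xi_x\ge1-r\}$ has conditional probability
$$\min\big(1,\,h_u(x)^\alpha(1-r)^{-\alpha}\big).$$
On the interval $dS_u=d(h_u(x)^\alpha)$, so the conditional law of $U$ there is $D_u\,dS_u$. Sum over the intervals, noting that $S$ is constant while $Y\notin\mathcal M$. The second equality is a change of variables.
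\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first show that
\begin{equation}\label{us}
u(s)/t\to0\quad\text{in probability, for every }s>0 .
\end{equation}
Take $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ and $c$ from \eqref{small}. If $u(s)>\varepsilon t$, then $S_{\varepsilon t}\le s$, and hence $\PP[U>\varepsilon t\mid\mathcal G]\ge c$. So $\PP[u(s)>\varepsilon t]\le c^{-1}\PP[U>\varepsilon t]$, which tends to $0$ by Lemma \ref{slowdown}.

By \eqref{us}, the weights $(h_{u(s)}(y))_{y\ne Y_{u(s)}}$ satisfy the hypotheses of Lemma \ref{poisson} in probability. Therefore
\begin{equation}\label{cond}
\EE[f(\Pi_{u(s)})\mid\mathcal G]\to\EE[f(\Xi(s))]\quad\text{in probability}
\end{equation}
for every bounded continuous $f$ on $\ell^1$.

Let $d(r):=(1-r)^{-\alpha}\one_{\{r<1\}}$. The subordinator crosses level $1$ by a jump, so the compensation formula gives
\begin{equation}\label{comp}
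\EE[f(\Xi(\mathfrak s))]=\int_0^\infty\EE[f(\Xi(s))\,d(\sigma(s))]\,ds .
\end{equation}
Choose continuous functions $d_K:\mathbb R_+\to[0,K]$ that vanish on $[1-1/K,\infty)$ and increase to $d$ as $K\to\infty$. Set
$$D^K_s:=d_K(|\Pi_{u(s)}|)\one_{\{u(s)<t/K\}},\qquad \eta_K:=1-\int_0^K\EE[d_K(\sigma(s))]\,ds .$$
Then $D_s^K\le D_{u(s)}$. Also $\eta_K\to0$, by \eqref{comp} with $f=1$. By \eqref{us} and \eqref{cond}, $\EE\int_0^KD_s^Kds\to1-\eta_K$ as $n\to\infty$.

Let $F$ be admissible with values in $[0,1]$. Lemma \ref{formula} gives $\EE[F_U]\ge\EE\int_0^KF_{u(s)}D^K_sds$, and the same holds for $1-F$. Hence
\begin{equation}\label{key}
0\le\EE[F_U]-\EE\int_0^KF_{u(s)}D_s^K\,ds\le\eta_K+o(1),
\end{equation}
where $o(1)$ does not depend on $F$.

Take $F_u=f(\Pi_u)$ with $f$ continuous. Let $n\to\infty$ and then $K\to\infty$. By \eqref{cond} and \eqref{comp}, $\EE[f(\Pi_U)]\to\EE[f(\Xi(\mathfrak s))]$. Since $P_n=1-|\Pi_U|$, this is the asserted convergence.

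Parts (i) and (ii) follow from the properties of $\sigma$ recalled in Section \ref{results}. For (iii), note that
$$\int_0^1R_n(z)dz=\EE[P_n],\qquad \int_\theta^1R_n(z)dz\le\EE[\min(P_n,1-\theta)]=\int_\theta^1\PP[1-P_n\le z]\,dz,$$
and apply (i). \qed

\subsection{Time control}\label{time}
We now prove Lemma \ref{slowdown}. Let $T$ be an independent exponential time of rate $\lambda:=1/t\le1$. Since $U=\int_0^t\xi_{X(r)}^{-1}dr$, we have $\EE[U]/t\le e\,\EE[\xi_{X(T)}^{-1}]$. It suffices to show that $\xi_{X(T)}\to\infty$ in probability.

Let $H_x$ be the hitting time of $x$ by $X$, and put
$$w(x):=\PP_\tau[X(T)=x],\qquad a(x):=\PP_\tau[H_x<T],\qquad \mathsf e(x):=\sum_yq(x,y)c_{xy}\,\PP^y_\tau[T<H_x].$$
At $x$, excursions that do not return before $T$ begin at rate $\mathsf e(x)/\tau_x$. Thus
\begin{equation}\label{w}
w(x)=a(x)\,\frac{\lambda\tau_x}{\lambda\tau_x+\mathsf e(x)},\qquad\sum_x\EE[w(x)]=1 .
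\end{equation}

The quantity $\mathsf e(x)$ is nondecreasing in every depth. For the B.T.M. this is because deeper traps only delay the walk. For the Metropolis dynamics, let $m$ be a reversible measure for $q$. The claim then follows from Dirichlet's principle \cite[Chapter 2]{LP}:
\begin{equation}\label{dirichlet}
m_x\mathsf e(x)=\inf_f\Big\{\frac12\sum_{y,z}m_yq(y,z)c_{yz}(f(y)-f(z))^2+\lambda\sum_{y\ne x}m_y\tau_yf(y)^2\Big\},
\end{equation}
where $f$ has finite support and $f(x)=1$. Comparing with $\tau\equiv1$, which gives the free walk, we obtain
\begin{equation}\label{escape}
\lambda/(\lambda+\mathsf e(x))\le\omega_n .
\end{equation}

\subsubsection{The current trap is deep}
Fix $L\ge1$. For the B.T.M. let $\mathcal B_x:=\{\tau_x\le L\}$. For the Metropolis dynamics, require in $\mathcal B_x$ also that $\tau_y\le L$ for all $y\sim x$.

On $\mathcal B_x$, replace $\tau_x$ by a value $v\in(L,1/\omega_n]$, and mark the new quantities with a prime. Before $H_x$ the only rates that can change are those into $x$, and they do not decrease. So $a'(x)\ge a(x)$. Also $\mathsf e'(x)\le L\mathsf e(x)$: for the B.T.M. it is unchanged, and for the Metropolis dynamics use \eqref{dirichlet}. By \eqref{escape}, $\lambda v\le\lambda+\mathsf e(x)$. Therefore
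$$w'(x)\ge\frac{a(x)\lambda v}{(L+1)(\lambda+\mathsf e(x))}\ge\frac{v\,w(x)}{L(L+1)} .$$
Take for $v$ an independent copy of $\tau_x$, so that the new environment has the original law. Summing over $x$ gives
\begin{equation}\label{deep}
\sum_x\EE[w(x);\mathcal B_x]\le\frac{L(L+1)}{\EE[v;\,L<v\le1/\omega_n]}\longrightarrow0,
\end{equation}
since $\EE[v]=\infty$. This proves the lemma for the B.T.M.

\subsubsection{Its neighbors are shallow}
For the Metropolis dynamics we claim that, for all large $L$,
\begin{equation}\label{neighbors}
\PP\Big[\max_{y\sim X(T)}\tau_y>L\Big]\le C_1L^{-\alpha},
\end{equation}
where $C_1$ depends only on $\alpha$ and $\kappa$. Together with \eqref{deep}, this shows that $\tau_{X(T)}\to\infty$ while the neighboring depths stay tight. Hence $\xi_{X(T)}\to\infty$, as required.

Fix a large $K\ge2$. Let $\mathcal C_x$ be the set of $y\ne x$ joined to $x$ by a path whose vertices other than $x$ have depth greater than $K$. Degrees are at most $1/\kappa$, so $\mathcal C_x$ has at most $\kappa^{-2k}$ possible values of size $k$. For large $K$ it is a.s. finite.

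Suppose that $\mathcal C_x=\mathcal C$ with $|\mathcal C|=k\ge1$. Let $\bar{\mathcal C}$ consist of $\mathcal C\cup\{x\}$ and its neighbors; the added vertices have depth at most $K$. Replace the depths in $\mathcal C$ by arbitrary values in $[1,2]$. By monotonicity, $\mathsf e'(x)\le\mathsf e(x)$.

The walk is unchanged until it hits $\bar{\mathcal C}$, which it does before $T$ with probability at least $a(x)$. From any vertex of $\bar{\mathcal C}$ there is a path to $x$ of length at most $k+1$ whose intermediate vertices lie in $\mathcal C$. In the new environment, the walk takes the first step of this path before $T$ with probability at least $\kappa/(2K)$, and each later step with probability at least $\kappa/4$. By \eqref{w},
$$w(x)\le K(4/\kappa)^{k+1}w'(x).$$

Condition on the depths outside $\mathcal C$. The depths in $\mathcal C$ all lie in $[1,2]$ with probability $(1-2^{-\alpha})^k$. They all exceed $K$, with one exceeding $L$, with probability at most $kL^{-\alpha}K^{-\alpha(k-1)}$. Hence
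$$\EE\Big[w(x);\,\mathcal C_x=\mathcal C,\ \max_{y\in\mathcal C}\tau_y>L\Big]\le K\Big(\frac4\kappa\Big)^{k+1}\frac{kL^{-\alpha}K^{-\alpha(k-1)}}{(1-2^{-\alpha})^k}\,\EE[w(x)].$$
If $K$ is large in terms of $\alpha$ and $\kappa$, the sum over $\mathcal C$ is at most $C_1L^{-\alpha}\EE[w(x)]$. For $L\ge K$, every neighbor of $x$ deeper than $L$ belongs to $\mathcal C_x$. Summing over $x$ proves \eqref{neighbors}, and Lemma \ref{slowdown} follows. \qed

\subsection{Other tails}
For the B.T.M., the convergence of the rearranged fractions to $\mathrm{PD}(\alpha)$ holds for any positive i.i.d. depths $\tilde\tau_x$ with $v^\alpha\PP[\tilde\tau_x\ge v]\to1$. Couple $\tilde\tau_x$ and $\tau_x$ by their quantiles and use the same walk $Y$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $|\tilde\tau_x-\tau_x|\le\varepsilon\tau_x+C_\varepsilon$. Hence
$$\sum_x|\tilde\tau_x-\tau_x|h_U(x)\le\varepsilon+C_\varepsilon U/t .$$
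Since $h_u(x)$ is monotone in $u$, the $\ell^1$ distance between the two vectors of fractions is at most twice this sum. It tends to $0$ in probability by Lemma \ref{slowdown}.

\section{\textbf{The Arcsine Regime}}\label{arcsine}

We prove Theorem \ref{criterion}. Now $Y$ is the free walk and $\mathcal M=\mathcal V$. Write $g:=G(u_n)$. Since $u_n\le t$, conditions \eqref{scale} and (H) give
$$u_n/t=(g/t)^{1-\alpha}\le(e\omega_n)^{1-\alpha}\to0 .$$

\subsection{Estimates on the free walk}
Let $N_u$ be the number of sites visited by time $u$, and let $I_u:=\sum_y\ell_u(y)^2$. By the Markov property $G$ is subadditive, and for $0\le v<u$,
\begin{equation}\label{moments}
\begin{gathered}
\EE[\ell_v(Y_u)]=G(u)-G(u-v),\qquad \EE[\ell_u(Y_u)^2]\le2G(u)^2,\\
\EE[I_u]\le2uG(u),\qquad \EE[N_u]\le2u/G(u).
\end{gathered}
\end{equation}
The last bound holds because a site hit by time $u$ is occupied, on average, for at least $G(u)$ before time $2u$. Jensen's inequality gives the pathwise bounds
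\begin{align}
\sum_y(\ell_u(y)-\ell_v(y))^\alpha&\le(u-v)^\alpha N_u^{1-\alpha},\label{upper}\\
\sum_y(\ell_u(y)-\ell_v(y))\,\ell_u(y)^{\alpha-1}&\ge(u-v)^{2-\alpha}I_u^{\alpha-1},\label{lower}
\end{align}
where the sums run over visited sites.

For an integer $L\ge1$ we have $\EE[I_{Lu_n}]\le2L^2u_ng$. By \eqref{lower} with $v=0$ and Markov's inequality, $S_{Lu_n}\ge L^\alpha(\varepsilon/2)^{1-\alpha}$ with probability at least $1-\varepsilon$. So for every $K$,
\begin{equation}\label{tight}
\lim_{L\to\infty}\sup_n\PP[u(K)>Lu_n]=0 .
\end{equation}

\subsection{Returns to the current trap}
Let $\mathcal I:=\{\theta\in[0,1]:X(\theta t)=X(t)\}$, a set of measure $P_n$. Let $J$ be the area of
$$\{(\theta,\theta')\in[0,1]^2:\ \theta<\theta',\ \theta\in\mathcal I,\ \theta'\notin\mathcal I\}.$$

\begin{lem}\label{block}
$R_n\to\Asl$ in $L^1[0,1]$ if and only if $\EE[J]\to0$.
\end{lem}

\begin{proof}
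We have $\int_{\mathcal I}(1-\theta)d\theta=P_n^2/2+J$. By Theorem \ref{main}(i),
$$\EE[J]=\int_0^1(1-\theta)\big(R_n(\theta)-\Asl(\theta)\big)d\theta+o(1).$$
This proves necessity. Conversely, the sets $\mathcal I\cap[0,1-P_n]$ and $[1-P_n,1]\setminus\mathcal I$ have equal measure, and its square is at most $J$. Hence
$$\int_0^1\big|R_n(\theta)-\PP[1-P_n\le\theta]\big|\,d\theta\le2\EE[\sqrt J],$$
and Theorem \ref{main}(i) applies again.
\end{proof}

Given $\delta\in(0,1]$, write $v=v(u):=(u-\delta u_n)^+$ and define
$$O_u:=\frac{\ell_v(Y_u)}{\ell_u(Y_u)},\qquad Q_u:=\sum_{y\ne Y_u}(h_u(y)-h_v(y))\xi_y,$$
with $0/0:=0$. So $O_u$ is the old part of the stay at the current site, and $Q_u$ is the time recently spent elsewhere. Both are admissible. Splitting $[0,1]$ at the instant that corresponds to $v(U)$, we get
\begin{equation}\label{J}
P_nO_UQ_U\le J\le O_U+Q_U .
\end{equation}
We will also use that
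\begin{equation}\label{dS}
dS_u=\alpha\,(\ell_u(Y_u)/g)^{\alpha-1}\,du/u_n .
\end{equation}

\subsection{Sufficiency}
Assume \eqref{slow}, and fix an integer $L\ge1$ and $\varepsilon>0$. The times $u\le Lu_n$ with $\ell_u(Y_u)\le\varepsilon g$ have $dS$-measure at most $N_{Lu_n}(\varepsilon g/t)^\alpha$. On the remaining times use \eqref{dS}. By \eqref{moments},
$$\EE\int_0^{Lu_n}O_u\,dS_u\le2L\varepsilon^\alpha+L\varepsilon^{\alpha-2}\,\frac{G(Lu_n)-G(\delta u_n)}{g}.$$
As $\varepsilon$ is arbitrary, the left side tends to $0$ for all fixed $L$ and $\delta$.

Next, $\EE[\min(1,h\xi_y)]\le h^\alpha/(1-\alpha)$ for every $h\ge0$. By \eqref{upper}, for $u\le Lu_n$,
$$\EE[\min(1,Q_u)\mid\mathcal G]\le\frac{\delta^\alpha}{1-\alpha}\Big(\frac{gN_{Lu_n}}{u_n}\Big)^{1-\alpha}.$$
Apply \eqref{key} to $F_u=\min(1,O_u+Q_u)$. Using $D^K_s\le K$ and \eqref{J}, we obtain
$$\limsup_{n\to\infty}\EE[J]\le\eta_K+K^2\sup_n\PP[u(K)>Lu_n]+\frac{K^2\delta^\alpha(2L)^{1-\alpha}}{1-\alpha}.$$
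Let $\delta\to0$, then $L\to\infty$ using \eqref{tight}, and then $K\to\infty$. Thus $\EE[J]\to0$.

\subsection{Necessity}
Suppose that \eqref{slow} fails. Along a subsequence,
$$G(Lu_n)-G(\delta u_n)\ge c_0g$$
for some $c_0>0$, some $\delta\in(0,1]$ and some integer $L\ge1$. The constants $c_i>0$ below do not depend on $n$ or $u$.

For $u\in[Lu_n,2Lu_n]$, let $\mathcal A_u\in\mathcal G$ be the event
$$\ell_v(Y_u)\ge c_0g/2,\qquad \ell_u(Y_u)\le Kg,\qquad N_u\le Ku_n/g,\qquad I_u\le Ku_ng .$$
By \eqref{moments} and the Paley--Zygmund inequality, the first condition has probability at least $c_0^2/(32L^2)$. By Markov's inequality we can then fix $K$ so that $\PP[\mathcal A_u]\ge c_1$.

On $\mathcal A_u$, \eqref{upper} gives $S_u\le(2L)^\alpha K^{1-\alpha}$. Since $u/t\to0$, \eqref{small} yields $\PP[|\Pi_u|<1/4\mid\mathcal G]\ge c_2$ for large $n$. By independence of the $\xi_y$,
\begin{align*}
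\EE[Q_u;\,|\Pi_u|\le\tfrac12\mid\mathcal G]&\ge c_2\sum_{y\ne Y_u}(h_u(y)-h_v(y))\,\EE[\xi_y;\,h_u(y)\xi_y\le\tfrac14\mid\mathcal G]\\
&\ge c_3\sum_{y\ne Y_u}(h_u(y)-h_v(y))\,h_u(y)^{\alpha-1}\\
&\ge c_3\big(\delta^{2-\alpha}K^{\alpha-1}-(u/t)^\alpha\big)\ge c_4,
\end{align*}
where the last line uses \eqref{lower}.

On $\mathcal A_u$ we also have $O_u\ge c_0/(2K)$ and $dS_u\ge\alpha K^{\alpha-1}du/u_n$. By \eqref{J} and Lemma \ref{formula}, for large $n$,
$$\EE[J]\ge\frac12\,\EE\int_{Lu_n}^{2Lu_n}\one_{\mathcal A_u}O_uQ_u\one_{\{|\Pi_u|\le1/2\}}\,dS_u\ge c_5 .$$
With Lemma \ref{block}, this completes the proof of Theorem \ref{criterion}. \qed

\section{\textbf{The F.I.N. Regime}}\label{fin}

\subsection{The local times}
Under $\EE^{(k)}_b$, let $\beta$ be a squared Bessel process of dimension $k$ started at $b$. Its generator is $2b\partial_b^2+k\partial_b$. For the following facts see \cite[Chapter XI]{RY}.

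A sum of independent squared Bessel processes is again one, and dimensions and starting points add. Now let $x>0$, and stop $B$ when its local time at $x$ exceeds $b$. By the Ray--Knight theorems and additivity, the local times on the two sides of $x$ are independent, and:
\begin{itemize}
\item read to the right of $x$, they form a process of dimension $0$ started at $b$;
\item read to the left of $x$, they form a process started at $b$, of dimension $2$ until the origin and of dimension $0$ beyond it.
\end{itemize}
The case $x<0$ is symmetric.

Since $W(b)/b$ is integrable at $0$, the positive decreasing solution of the equation in \eqref{ode} is finite at $0$. Normalized there, it is $\varphi$. In dimension $0$ the process $\beta$ is absorbed at $0$ in finite time, so optional stopping gives
\begin{equation}\label{fk}
\varphi(b)=\EE_b^{(0)}\Big[\exp\Big(-\int_0^\infty W(\beta_y)dy\Big)\Big].
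\end{equation}
For $\mu=0$, equation \eqref{ode} reduces to Bessel's equation, and
\begin{equation}\label{bessel}
\varphi(b)=\frac{2}{\Gamma(\nu)}\Big(\frac r2\Big)^\nu K_\nu(r),\qquad r=\nu\sqrt{2\Gamma(1-\alpha)\lambda^\alpha}\;b^{1/(2\nu)}.
\end{equation}
By \eqref{fk}, $\varphi$ is smaller for $\mu\ne0$. So $\varphi\in L^2$ for all $\mu$.

\subsection{Proof of (i) of Theorem \ref{exact}}
The oscillator $-\frac12\Delta+\frac12\mu^2|z|^2$ on $\mathbb R^2$ is bounded below by $|\mu|$, and $\Psi>0$ on $(0,\infty)$. Hence $E_0>|\mu|$. The ground state has constant sign, so $\mathsf p_0>0$.

Let $U:=A^{-1}(T)$, so that $Z^\mu(T)=C(U)$. The exponential formula for Poisson processes gives
$$\PP[U>u\mid C]=\exp\Big(-\int\Psi(\ell_u(y))\,dy\Big).$$
Let $\ell^B$ be the local time of $B$. Since $\int\ell^B_u(y)dy=u$, the Cameron--Martin formula shows that for $f\ge0$,
$$\EE\int_0^Uf(C(u))\,du=\EE\int_0^\infty f(B(u))\,e^{\mu B(u)}\exp\Big(-\int W(\ell^B_u(y))\,dy\Big)du .$$
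By the occupation formula, $du$ may be replaced by $d\ell^B_u(x)\,dx$,  and we change variables to $b=\ell_u^B(x)$. The description of the local times, with \eqref{fk}, turns the right side into $\int f\bar g\,dx$, where
$$\bar g(x)=e^{\mu x}\int_0^\infty\varphi(b)\,\EE_b^{(2)}\Big[e^{-\int_0^{|x|}W(\beta_y)dy}\varphi(\beta_{|x|})\Big]db .$$
In dimension $2$, $\beta$ is the squared norm of a planar Brownian motion. The Feynman--Kac formula therefore gives
$$\bar g(x)=e^{\mu x}\langle\varphi,e^{-|x|H}\varphi\rangle=\sum_j\mathsf p_jg_j(x),\qquad g_j(x):=E_j^{-1}e^{\mu x-E_j|x|}.$$
The series converges locally uniformly, because $\sum_j\mathsf p_j/E_j=\|\varphi\|^2$.

The function $g_j$ is the resolvent density of $C$ at the rate $r_j:=(E_j^2-\mu^2)/2$. The variable $U$ is a stopping time for the filtration of $C$ enlarged by $(\rho,T)$. So for $f\in C_c^\infty(\mathbb R\setminus\{0\})$, It\^o's formula gives
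$$\EE[f(C(U))]=\int\big(\tfrac12f''+\mu f'\big)\bar g\,dx=\sum_j\mathsf p_jr_j\int fg_j\,dx .$$
This is the asserted density away from $0$. Since $\rho(\{0\})=0$, the process spends no time at $0$, and $\PP[Z^\mu(T)=0]=0$. Each $r_jg_j$ is a probability density with mean $\mu/r_j$. This gives $\sum_j\mathsf p_j=1$ and the formula for the mean. \qed

\subsection{Proof of (ii) of Theorem \ref{exact}}
Let $\mu=0$. In the variable $b$ we have $H=-2b\partial_b^2-2\partial_b+\Psi(b)$. The substitution $b\mapsto\lambda^{\gamma}b$ reduces $H$ and \eqref{ode} to the case $\lambda=1$. It shows that the eigenvalues at rate $\lambda$ are $\lambda^\gamma E_j$, and that the $\mathsf p_j$ do not depend on $\lambda$. By (i), for $x>0$,
$$\PP[|Z(T)|>x]=\sum_j\mathsf p_je^{-xE_j\lambda^\gamma}=\PP[V_\gamma^{-1}(T)/E_{\mathbf j}>x].$$
Both $Z$ and $V_\gamma^{-1}$ have continuous paths. Uniqueness of Laplace transforms gives the identity in law at every $t$.

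By symmetry, $Z(1)$ has density $\frac12\sum_j\mathsf p_jE_jM_\gamma(E_j|x|)$, where $M_\gamma$ is the density of $V_\gamma^{-1}(1)\stackrel d=V_\gamma(1)^{-\gamma}$. The classical asymptotics of one-sided stable densities at $0$ \cite[Section 2.5]{Zo} read
$$M_\gamma(y)\sim\frac{(\gamma y)^{(\gamma-1/2)/(1-\gamma)}}{\sqrt{2\pi(1-\gamma)}}\exp\Big(-\frac{1-\gamma}\gamma(\gamma y)^{1/(1-\gamma)}\Big),\qquad y\to\infty .$$
The terms with $j\ge1$ contribute at most $\sup_{E\ge E_1}EM_\gamma(E|x|)$. As $E_1>E_0$, this is negligible compared with the term $j=0$. Substituting $1/(1-\gamma)=1+\alpha$ gives the stated formula. \qed

\subsection{Proof of (iii) of Theorem \ref{exact}}
Here $\mu=0$ and $W=\Psi$. Let $\zeta_b^x$ be the inverse local time of $B$ at $x$. The variable $Z(T)$ is a.s. an atom of $\rho$, and
$$\PP[Z(T)=x_i\mid\rho]=\lambda v_i\int_0^\infty\EE\big[e^{-\lambda A(\zeta_b^{x_i})}\mid\rho\big]\,db .$$
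Raise this to the power $k\in\{1,2\}$, using $k$ independent Brownian motions and levels $b_1,\dots,b_k$ with sum $b$. Then sum over $i$ and apply the Mecke formula. The added atom contributes
$$\int_0^\infty(\lambda v)^ke^{-\lambda vb}\,\alpha v^{-1-\alpha}dv=(-1)^{k-1}\Psi^{(k)}(b).$$
The other atoms see only the sum of the $k$ local time fields. By additivity this sum has dimension $2k$ between $0$ and the added atom, and dimension $0$ elsewhere. Put
$$\chi_{2k}(b):=\int_0^\infty\EE_b^{(2k)}\Big[e^{-\int_0^x\Psi(\beta_y)dy}\varphi(\beta_x)\Big]dx .$$
For $k=1$ and $k=2$ we obtain
\begin{equation}\label{replicas}
1=2\int_0^\infty\Psi'\varphi\chi_2\,db,\qquad \mathcal Y:=\PP[Z(T)=Z'(T')]=-2\int_0^\infty b\,\Psi''\varphi\chi_4\,db .
\end{equation}
Now $-b\Psi''=(1-\alpha)\Psi'$. Also $\chi_4<\chi_2$, by additivity and because $\Psi$ increases and $\varphi$ decreases. Thus $\mathcal Y<1-\alpha$.

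To compute $\mathcal Y$, put $\mathsf v(b):=\Psi(b)/(2b)$ and $\eta(b):=b\chi_4(b)$. Dimension $4$ is the Doob transform of dimension $0$ by the function $b$. Hence $\eta$ is the Green operator of $-2b\partial_b^2+\Psi$, with killing at $0$, applied to $b\varphi$. In other words, it is the minimal nonnegative solution of $\eta''=\mathsf v\eta-\varphi/2$:
$$\eta(b)=\frac{\varphi(b)}2\int_0^b\frac1{\varphi(a)^2}\Big(\int_a^\infty\varphi^2\Big)da .$$
In particular $\eta'(0)=\frac12\int_0^\infty\varphi^2$, and $\mathsf v\eta\to0$ at $0$. By \eqref{bessel}, the functions $\varphi,\varphi',\eta,\eta'$ decay faster than any power at infinity.

Since $\varphi''=\mathsf v\varphi$, we have
$$(\varphi'\eta'-\mathsf v\varphi\eta)'=-\tfrac12\varphi\varphi'-\mathsf v'\varphi\eta .$$
Integrate over $(0,\infty)$ and use $\Psi''=2\alpha\mathsf v'$. By \eqref{replicas},
$$\mathcal Y=-4\alpha\int_0^\infty\mathsf v'\varphi\eta\,db=\alpha\Big(2|\varphi'(0)|\int_0^\infty\varphi^2\,db-1\Big).$$

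The product $|\varphi'(0)|\int\varphi^2$ is unchanged by a linear change of variable, so we may compute it in the variable $s=(r/2)^{2\nu}$. The expansion of $K_\nu$ at $0$ gives $|d\varphi/ds|=\Gamma(1-\nu)/\Gamma(1+\nu)$ at $s=0$. For $a>2\nu$, \cite[6.576.4]{GR} states that
$$\int_0^\infty r^{a-1}K_\nu(r)^2dr=\frac{2^{a-3}}{\Gamma(a)}\,\Gamma\Big(\frac a2+\nu\Big)\Gamma\Big(\frac a2\Big)^2\Gamma\Big(\frac a2-\nu\Big).$$
Taking $a=4\nu$, we find
$$\int_0^\infty\varphi^2\,ds=\frac{\nu\,\Gamma(2\nu)^2\,\Gamma(3\nu)}{\Gamma(\nu)\,\Gamma(4\nu)} .$$
Multiplying the two expressions gives the formula in (iii). \qed

\end{document}
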